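\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\LQ}{\Lambda_{\rm QCD}}

\begin{document}

\title{Transversity Properties of Heavy Quarks in SIDIS\\ from QCD Rescattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the $T$-odd Collins fragmentation function of a heavy quark in QCD, without a model vertex, form factor or fitted parameter. At transverse momenta of the order of the quark mass, quark-gluon rescattering generates it at order $\alpha_s^2$ and at leading power in $\LQ$. We obtain this term in closed form and show that it is negative for heavy hadrons and positive for prompt pions. We also obtain the polarizing fragmentation function and the Boer-Mulders function of a heavy quark at the same order. These results express the single spin $\sin2\phi$ and double $T$-odd $\cos2\phi$ asymmetries of heavy flavor semi-inclusive deep inelastic scattering through collinear gluon distributions.
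\end{abstract}

\subsubsection*{Introduction}

The transverse polarization of a quark is a chiral-odd property, so a hard process can reveal it only with the help of a chiral-odd analyzer~\cite{jaffe}. In semi-inclusive deep inelastic scattering (SIDIS) the standard analyzer is the Collins function $H_1^\perp$~\cite{collins}, the left-right asymmetry of hadrons in the jet of a transversely polarized quark. The effect has been observed~\cite{data}. It is hard to calculate because it is also time-reversal odd ($T$-odd), and so needs a rescattering phase as well as a chirality flip.

Gamberg, Goldstein and Oganessyan~\cite{ggo} proposed one-gluon rescattering as the source of the phase. They derived a pion Collins function from the pole of the gauge link in a spectator model with a Gaussian vertex, and estimated a single spin asymmetry and the $\cos2\phi$ asymmetry. It was later shown that this pole does not contribute to fragmentation~\cite{univ,abm}. The phase comes from a cut through an intermediate quark and gluon, and the model was recalculated accordingly~\cite{abm,bggm}. The results depend on the assumed vertex, masses and cutoff, and Ref.~\cite{abm} concluded that even the sign cannot be foreseen.

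Model independent treatments relate the Collins function to other unknown matrix elements. For light quarks these are twist-3 fragmentation functions~\cite{yz}. The work closest to ours is that of von Kuk, Michel and Sun on a heavy quark $Q$ of mass $m$~\cite{kms1,kms2}. They showed that at small transverse momentum $H_1^\perp$ is a nonperturbative matrix element of heavy quark effective theory (HQET), and Ref.~\cite{klms} extends this to polarized hadrons. At transverse momenta of order $m$ the term they identified is suppressed by a power of $\LQ$. In that region the unpolarized function is known at order $\alpha_s$~\cite{kms2,dkl}, while current phenomenology still has to model the charm Collins function~\cite{fgh}.

Here we show that in this region there is a Collins function with no power suppression, and we calculate its complete leading term. That a quark mass and an absorptive part together give a transverse spin asymmetry is an old idea~\cite{kpr}, and the relevant cut is the one identified in Ref.~\cite{abm}. To our knowledge the QCD results, Eqs.~(\ref{main}), (\ref{pion}), (\ref{half}) and (\ref{bm}), are new.

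The fragmentation functions are projections of the color averaged correlator
\begin{equation}
\Delta=\frac1{2z}\sum_X\int\frac{d\xi^-d^2\xi_T}{(2\pi)^3}\,e^{ik\cdot\xi}
\langle0|W(\xi)\psi(\xi)|P_h,X\rangle\langle P_h,X|\bar\psi(0)W^\dagger(0)|0\rangle\Big|_{\xi^+=0},
\label{corr}
\end{equation}
where $W$ is the gauge link along $n^\mu=(1,0,0,-1)$. Let $P_T$ be the transverse momentum of the hadron relative to the quark, and let $\vec N=\hat z\times\hat P_T$. In the Trento conventions~\cite{trento} a quark with spin $\vec S$ gives the number density
\begin{equation}
\frac{d{\cal N}}{dz\,d^2P_T}=D_1+\frac{P_T}{zM_h}H_1^\perp\;\vec S\cdot\vec N .
\end{equation}
A spin-$\frac12$ hadron from an unpolarized quark has polarization $P_TD_{1T}^\perp/(zM_hD_1)$ along $\vec N$.

We take the standard factorization for $m\sim P_T/z\gg\LQ$ as given~\cite{kms1,kms2}. For a hadron $H$ containing $Q$, the correlator reduces, up to powers of $\LQ$, to the same correlator with $H$ replaced by $Q$, times an HQET matrix element at zero transverse separation. When the spin of $H$ is summed, this matrix element is the unit matrix in the heavy quark spin times $\chi_H$, the total probability for $Q\to H$. The same factor therefore multiplies both projections,
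\begin{equation}
D_1^{H/Q}=\chi_H\,d(z,P_T),\qquad \frac{P_T}{zM_H}H_1^{\perp H/Q}=\chi_H\,h(z,P_T).
\label{match}
\end{equation}
For a light hadron, $\chi_H$ is replaced by a convolution with the collinear fragmentation functions of light partons. The task is to calculate $h$.

\subsubsection*{Heavy Hadron and Pion Fragmentation Functions}

\paragraph{Origin of the phase.}
A single transverse spin asymmetry vanishes for amplitudes with no absorptive part~\cite{drkr}. This removes all of order $\alpha_s$. It also removes the three-parton final states at order $\alpha_s^2$, which are tree amplitudes. What remains is the interference of the tree amplitude $F$ for $Q^*(k)\to Q(p)\,g(l)$ with its one-loop absorptive part.

The eikonal pole does not contribute~\cite{univ}. To list the other cuts we use light-front perturbation theory in the gauge $n\cdot A=0$~\cite{lb}. An intermediate state of mass $M_i$ has the denominator $k^2-M_i^2+i0$, and at this order it contains one, two or three partons.
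\begin{itemize}
\item The one-quark denominator $k^2-m^2$ does not vanish.
\item A three-parton state reaches the final state by merging two of its partons into one on-shell parton. The mass of that pair is never below the mass of the parton, so the denominator does not change sign. Its end point zeros give only the usual real infrared singularities.
\item The two-parton state is $Qg$, and it can be on shell.
\end{itemize}
The whole absorptive correction is therefore
\begin{equation}
F\ \to\ F+\frac i2\sum\int d\Phi_2\;{\cal M}(Q'g'\to Qg)\,F(Q'g'),
\label{cut}
\end{equation}
with a sum over intermediate spins and colors. Both factors in the integrand are gauge invariant tree amplitudes. Since $F$ contains the gauge link, all partial waves contribute.

\paragraph{Tree amplitude.}
We work in the rest frame of $k$, in units where $k^2=1$, and define
\[
\rho=m/\sqrt{k^2},\qquad r=\rho^2,\qquad\beta=1-r .
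\]
The quark moves along $\hat p$, and $l=\frac\beta2(1,-\hat p)$. The Pauli spinors quantized along $\hat p$ are $|+\rangle=(a,b)$ and $|-\rangle=(-b^*,a^*)$. In the chiral basis $(L,R)$,
\[
u_+=(\rho|+\rangle,|+\rangle),\quad u_-=(|-\rangle,\rho|-\rangle),\qquad
\chi_+=(\uparrow,0),\quad\chi_-=(0,\downarrow).
\]
Here $\bar\psi\chi_\pm$ are the good field components, which create a quark with spin $\pm\frac12$ along $\hat z$. A gluon with spin $\nu=\pm$ along $\hat p$ has $\epsilon_\nu=(0,\vec e_\nu)$, where $E_\nu\equiv\vec\sigma\cdot\vec e_\nu=\sqrt2\,|\nu\rangle\langle-\nu|$. Emission from the quark and from the link gives
\begin{equation}
F^\pm=-gT^a\,\bar u_\sigma\left[\frac{\sla\epsilon_\nu^{\,*}\sla l}{\beta}-\frac{n\cdot\epsilon^*_\nu}{n\cdot l}\right]\chi_\pm
\equiv-\frac{\sqrt2\,g}{\beta}\,T^af^\pm_{\sigma\nu}.
\end{equation}
One has $n\cdot l=\beta|b|^2$, $n\cdot\epsilon_+=-\sqrt2ab$, $\bar u_+\chi_+=a^*$ and $\bar u_-\chi_+=-\rho b$. Also $\sla\epsilon_+^{\,*}\sla l\chi_+=0$ and $\sla\epsilon_-^{\,*}\sla l\chi_+=(\sqrt2\beta b|+\rangle,0)$. Numbering the states $(\sigma\nu)=(++),(-+),(+-),(--)$ by $j=1,\dots,4$, we find
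\begin{equation}
f^+(a,b)=\left(\frac{a^{*2}}b,\ -\rho a^*,\ \frac1{b^*}-rb,\ -\rho\frac{ab}{b^*}\right).
\label{f}
\end{equation}

We place the observed quark in the $xz$ plane, so that $a=c\equiv\cos\frac\theta2$, $b=s\equiv\sin\frac\theta2$ and $\vec N=\hat y$. Then $\bar z\equiv1-z=\beta s^2$ and $P_T=\beta cs$. Reflection in this plane gives $f^-=Jf^+$, where $J$ is the antisymmetric map $(v_1,v_2,v_3,v_4)\mapsto(-v_4,v_3,-v_2,v_1)$. The results are simplest in the variables
\begin{equation}
\tau=\frac{P_T}{\bar zm}=\frac c{\rho s},\qquad r=\frac z{1+\bar z\tau^2},\qquad
\eta\equiv rs^2=\frac z{1+\tau^2},\qquad\lambda\equiv\frac{\ln(1/r)}{1-r}.
\label{vars}
\end{equation}
Squaring Eq.~(\ref{f}) gives $f^+\!\cdot f^+=\beta{\cal P}$, where ${\cal P}$ is the massive splitting function. It enters the known unpolarized result~\cite{kms2,dkl},
\begin{equation}
d(z,P_T)=\frac{\alpha_sC_F}{2\pi^2}\,\frac{\cal P}{P_T^2+\bar z^2m^2},\qquad
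{\cal P}=\bar z+\frac{2z\tau^2}{\bar z(1+\tau^2)}.
\label{d}
\end{equation}

\paragraph{Rescattering amplitude.}
Let the intermediate quark have polar angle $\Theta$ and azimuth $\psi$ about $\hat p$, and put
\[
C=\cos\tfrac\Theta2,\qquad S=\sin\tfrac\Theta2,\qquad w=e^{i\psi},\qquad R=1-\beta S^2 .
\]
Its spinors, marked by a prime, satisfy
\begin{equation}
V_{\sigma\sigma'}\equiv\langle\sigma|\sigma'\rangle'=\begin{pmatrix}C&-S/w\\Sw&C\end{pmatrix},\qquad
a'=cC-sSw,\quad b'=sC+cSw .
\end{equation}
The QCD Compton amplitude equals the Abelian one times $[(u-m^2)c_s+(k^2-m^2)c_u]/(-t)$, where $c_s$ and $c_u$ are the color factors of the direct and crossed graphs~\cite{color}. This includes the three-gluon vertex. The pair is a color triplet, so $c_s=C_F$ and $c_u=C_F-C_A/2$. With $u-m^2=-\beta R$ and $t=-\beta^2S^2$,
\[
{\cal M}=-2g^2\left(C_F-\frac{C_A}{2\beta S^2}\right){\cal T},\qquad
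2{\cal T}=\bar u\left[\frac{\sla\epsilon^{\,*}(\sla k+m)\sla\epsilon'}{\beta}-\frac{\sla\epsilon'(\sla q+m)\sla\epsilon^{\,*}}{\beta R}\right]u',
\]
where $q=p-l'=(r,\frac\beta2(\hat p+\hat p'))$. For any four-vector $q$ the spinors above give $\bar u_\sigma\sla\epsilon_1(\sla q+m)\sla\epsilon_2u'_{\sigma'}=\langle\sigma|E_1OE_2|\sigma'\rangle'$, with
\[
O=(1+r)q^0-2r+\sigma\beta\,\vec q\cdot\vec\sigma\quad(\sigma'=\sigma),\qquad
O=\rho(2q^0-1-r)\quad(\sigma'=-\sigma).
\]
It follows that
\[
{\cal T}_{\sigma\nu,\sigma'\nu'}=V_{\nu\nu'}\left[o_1\,\delta_{\sigma,-\nu}\delta_{\sigma',-\nu'}+\frac{o_2}R\,\nu\nu'V_{\sigma\nu'}V_{\nu\sigma'}\right].
\]
Here $(o_1,o_2)=(1,\,r+\sigma\beta(\nu+\nu')/2)$ for $\sigma'=\sigma$, and $(o_1,o_2)=(\rho,\rho)$ otherwise. In matrix form ${\cal T}_{jk}=w^{j-k}t_{jk}/R$, with
\begin{equation}
t=\begin{pmatrix}
C^3&-\rho C^2S&-rCS^2&\rho S^3\\
\rho C^2S&C(1-rS^2)&-\rho^3S^3&-rCS^2\\
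-rCS^2&\rho^3S^3&C(1-rS^2)&-\rho C^2S\\
-\rho S^3&-rCS^2&\rho C^2S&C^3
\end{pmatrix}.
\label{t}
\end{equation}
The sum $\frac12\sum t_{jk}^2=R^3+R-4rC^2S^2$ reproduces the Klein-Nishina formula.

\paragraph{The cut integral.}
The phase space is $d\Phi_2=\frac\beta{8\pi}dS^2\frac{d\psi}{2\pi}$. Equation~(\ref{cut}) becomes $f^+\to f^++i\,\delta f$, where
\begin{equation}
\delta f=-\frac{\alpha_s}2\int_0^1\frac{dS^2}R\left(\beta C_F-\frac{C_A}{2S^2}\right)G,\qquad
G_j=\sum_kt_{jk}\mu_{kj},
\label{df}
\end{equation}
and $\mu_{kj}=\int\frac{d\psi}{2\pi}\,w^{j-k}f^+_k(a',b')$. The only denominators in $f^+$ are $b'$ and $b'^*$. We expand them as geometric series, in $cS/sC$ if $S<s$ and in $sC/cS$ if $S>s$, and read off the Fourier coefficients. With $k$ labeling the rows, the result for $S<s$ is
\[
\mu=\begin{pmatrix}
\frac{c^2}{sC^3}&-\frac{cS(1+C^2)}{C^2}&\frac{sS^2}C&0\\[4pt]
0&-\rho cC&\rho sS&0\\[4pt]
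0&-rcS&\frac{1-rs^2C^2}{sC}&-\frac{cS}{s^2C^2}\\[4pt]
0&\frac{\rho cS^2}C&-\frac{\rho S(c^2-s^2C^2)}{sC^2}&-\frac{\rho c(s^2-S^2)}{s^2C^3}
\end{pmatrix},
\]
and for $S>s$ it is
\[
\mu=\begin{pmatrix}
0&\frac{cC^2}S&-\frac{sC(1+S^2)}{S^2}&\frac{s^2}{cS^3}\\[4pt]
0&-\rho cC&\rho sS&0\\[4pt]
-\frac{sC}{c^2S^2}&\frac{1-rc^2S^2}{cS}&-rsC&0\\[4pt]
\frac{\rho s(S^2-s^2)}{c^2S^3}&-\frac{\rho C(c^2S^2-s^2)}{cS^2}&-\frac{\rho sC^2}S&0
\end{pmatrix}.
\]
Multiplying by Eq.~(\ref{t}) and using $C^2+S^2=c^2+s^2=1$, we obtain
\begin{equation}
G=\vartheta(s-S)\,f^++\vartheta(S-s)\left(rs,\,-\frac{\rho rs^2}c,\,rs,\,-\frac{\rho s^2}c\right)-\beta S^2\,(0,\ \rho cR,\ rs,\ 0),
\label{G}
\end{equation}
where $\vartheta$ is the step function. The divergence of Eq.~(\ref{df}) at $S\to0$ is thus a multiple of $f^+$. It is the Coulomb phase, which drops out of every density. The rest is finite.

We now project out the two $T$-odd functions. A quark in the spin state $(x_+,x_-)$ fragments with weight $|x_+F^++x_-F^-|^2$. Since $F^-=JF^+$ and $J$ is antisymmetric, this weight is proportional to $f^+\!\cdot f^++2S_y\,f^-\!\cdot\delta f$. For an unpolarized parent, the final quark has $\langle\sigma_y\rangle\propto2\sum_\nu{\rm Im}\,(F_{+\nu}^*F_{-\nu})$. This amounts to replacing $f^-$ by $(-f_2^+,f_1^+,-f_4^+,f_3^+)$. Both asymmetries therefore equal $2v\cdot\delta f/(\beta{\cal P})$, with
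\[
v=(\rho c,\ A/s,\ \rho c,\ A'/s).
\]
For the Collins function $(A,A')=(1-rs^2,\,c^2)$, and for the polarization $A$ and $A'$ are interchanged. In both cases $v\cdot f^+=0$. Defining $B$ by $\beta B=rA+A'-2rc^2$, we have
\begin{equation}
v\cdot G=-\rho\beta\left[\frac cs\,S^2(AR+\eta)+\frac sc\,B\,\vartheta(S-s)\right].
\end{equation}
The remaining integrals are
\[
\int_0^1\frac{dS^2}R=\lambda,\quad\beta\!\int_0^1\frac{S^2dS^2}R=\lambda-1,\quad
\beta\!\int_{s^2}^1\frac{dS^2}R=\ln\frac zr,\quad\int_{s^2}^1\frac{dS^2}{S^2R}=\ln\frac z\eta .
\]

\paragraph{Result.}
Using $\rho c/s=r\tau$, $\rho s/c=1/\tau$ and Eq.~(\ref{d}), we arrive at
\begin{equation}
\boxed{\;h(z,P_T)=\frac{\alpha_s^2C_F}{2\pi^2}\;\frac{C_F\,j_F-\frac12C_A\,j_A}{P_T^2+\bar z^2m^2}\;}
\label{main}
\end{equation}
where, in the variables of Eq.~(\ref{vars}),
\begin{align}
j_F&=r\tau\left[\tfrac12(1-r)A+\eta(\lambda-1)\right]+\frac B\tau\ln(1+\bar z\tau^2),\\
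j_A&=r\tau\left[A+\eta\lambda\right]+\frac B\tau\ln(1+\tau^2).
\end{align}
The Collins function in Eq.~(\ref{match}) corresponds to
\[
(A,B)=(1-\eta,\ z).
\]
With $(A,B)=(\eta\tau^2,1)$ the same formula gives $P_TD_{1T}^\perp/(zM_H\chi_H)$ for a directly produced $\Lambda_c$ or $\Lambda_b$, whose spin is that of the heavy quark~\cite{fp}.

The sign is fixed throughout $0<z<1$, $P_T>0$. Since $A,B>0$ and $\lambda>1$, we have $j_F>0$. Moreover
\[
j_A-j_F=r\tau\left[\tfrac12(1+r)A+\eta\right]+\frac B\tau\ln\frac{1+\tau^2}{1+\bar z\tau^2}>0 .
\]
Hence, for any number of colors $N_c\geq2$,
\begin{equation}
C_Fj_F-\tfrac12C_Aj_A=-\frac{N_c}2(j_A-j_F)-\frac{j_F}{2N_c}<0 .
\label{sign}
\end{equation}
Both $T$-odd functions are strictly negative at this order. This is a non-Abelian effect: for a lepton in QED ($C_F\to1$, $C_A\to0$) both are positive.

The analyzing power is $h/d=\alpha_s(C_Fj_F-\frac12C_Aj_A)/{\cal P}$, the same for all heavy hadron species. At $z=\frac12$ it equals $-0.43\,\alpha_s$ for $P_T=m/2$ and $-0.27\,\alpha_s$ for $P_T=m$. It is thus of order ten percent for $\alpha_s\approx0.3$. It vanishes for a soft gluon ($\bar z\to0$ at fixed $\tau$), as heavy quark spin symmetry requires. At large $P_T$ it falls as $(m/P_T)\ln(P_T/m)$.

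The gluon recoils with fraction $1-z$ and transverse momentum $-\vec P_T$. Its asymmetry is therefore opposite to that of the quark, and the Sch\"afer-Teryaev sum rule~\cite{st} holds at each $k^2$. If a gluon with fraction $\xi$ fragments collinearly into a pion with fraction $z$, the transverse momentum is scaled by $z/\xi$. The Collins function for prompt pions, meaning those not from heavy hadron decays, is then
\begin{equation}
\frac{P_T}{zM_\pi}H_1^{\perp\pi/Q}(z,P_T)=-\int_z^1\frac{\xi\,d\xi}{z^2}\,D_1^{\pi/g}\!\left(\frac z\xi\right)h\!\left(1-\xi,\frac{\xi P_T}z\right).
\label{pion}
\end{equation}
Light quarks appear only in tree amplitudes at this order and add nothing. The function is positive and independent of the pion charge. Its only nonperturbative input is the unpolarized gluon fragmentation function.

\paragraph{Checks.}
First, at $m=0$ only the first term of Eq.~(\ref{G}) survives. Then $\delta f=\varphi f^+$, with
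\[
\varphi=\frac{\alpha_s}4\left[(2C_F-C_A)\ln z+C_A\ln\bar z\right]+\text{const}.
\]
The massless one-loop splitting amplitude~\cite{split} contains the same bracket multiplied by $\frac{\alpha_s}{4\pi\epsilon}(-k^2-i0)^{-\epsilon}$. Its imaginary part agrees with $\varphi$ in both color structures. This tests the list of cuts, the normalization and the sign of the phase.

Second, we replace the final gluon by a massless pion with a pointlike $\gamma_5$ coupling. Up to a common factor, the tree amplitudes for $\sigma=(+,-)$ are $(0,-s)$ from $\chi_+$ and $(-s,0)$ from $\chi_-$. The same spinor reduction, applied to $Qg\to Q\pi$, gives the absorptive part for $\chi_+$ and $\sigma=+$,
\[
\frac{\alpha_sC_F}2\int_0^1\frac{\beta\,dS^2}R\left(\rho S^3\mu_{32}+S^2C\mu_{42}\right)
=\frac{\alpha_sC_F\rho}2\int_0^1\frac{\beta\,dS^2}R\left[\beta cS^4+\frac{s^2}c\vartheta(S-s)\right].
\]
The pion moves opposite to the quark, so its analyzing power is
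\[
\alpha_sC_F\,\rho\left[\frac cs\left(\lambda-\frac{3-r}2\right)+\frac sc\ln\frac{1-z_\pi}r\right].
\]
This equals the sum of the four Feynman gauge graphs of Ref.~\cite{abm}, Eqs.~(14)--(23) at $m_\pi=0$, with the eikonal integral $\pi\ln[(1-z_\pi)\sqrt{k^2}/m]$. The method thus reproduces the corrected, pointlike form of the model of Ref.~\cite{ggo}. This tests the mass terms and the sign convention.

\paragraph{Half moment.}
The moment $H_1^{\perp(1/2)}(z)=\frac12\chi_H\int d^2P_T\,h$ converges with no form factor and does not depend on $m$. It equals
\begin{equation}
H_1^{\perp(1/2)}(z)=\chi_H\frac{\alpha_s^2C_F}2\left[C_FI_F-\tfrac12C_AI_A\right],\qquad
I_{F,A}=\frac1\pi\int_0^\infty\frac{\tau\,j_{F,A}\,d\tau}{1+\tau^2}.
\label{half}
\end{equation}
Put $\zeta=\sqrt{1-z}$. All terms follow from the two integrals
\[
\int_0^\infty\!\frac{\tau^2d\tau}{(X+\tau^2)(Y+\zeta^2\tau^2)}=\frac\pi{2\zeta(\sqrt Y+\zeta\sqrt X)},\qquad
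\int_0^\infty\!\frac{\ln(1+\zeta^2\tau^2)}{X+\tau^2}d\tau=\frac{\pi\ln(1+\zeta\sqrt X)}{\sqrt X}
\]
and their derivatives at $X=Y=1$. The term $r\tau\eta(\lambda-1)$ is common to $j_F$ and $j_A$, and contributes $[z^2\,{\rm artanh}\,\zeta-\zeta(1-\zeta)^2(1+2\zeta)]/(8\zeta^2)$. The term $\frac12r\tau(1-r)A$ in $j_F$ contributes $z/(8\zeta)-\zeta(1-\zeta)^2/8$. The remaining term $r\tau$ in $j_A$ contributes $(1-\zeta)/(2\zeta)$. Adding the logarithms gives
\begin{align}
I_F&=\frac{z^2\,{\rm artanh}\,\zeta}{8\zeta^2}+\frac{z\zeta}8+z\ln(1+\zeta),\\
I_A&=\frac{z^2\,{\rm artanh}\,\zeta}{8\zeta^2}+\frac{(1-\zeta)(3-\zeta+2\zeta^2)}{8\zeta}+z\ln2 .
\end{align}
Their integrals over $z$ are $\frac{\pi^2}{32}+\frac3{40}$ and $\frac{\pi^2}{32}+\frac5{24}+\frac12\ln2$. For three colors the fixed order result is
\begin{equation}
\int_0^1dz\,H_1^{\perp(1/2)}(z)=-\chi_H\alpha_s^2\left(\frac{\pi^2}{288}+\frac{17}{120}+\frac{\ln2}2\right)\approx-0.52\,\chi_H\alpha_s^2 .
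\end{equation}

\subsubsection*{Azimuthal Asymmetries}

Gluons in a spin-$\frac12$ target generate no heavy quark transversity $h_1$. They do generate two other chiral-odd partners of $H_1^\perp$. One is $h_{1L}^\perp$, calculated in Ref.~\cite{kms1}, where the corresponding $\sin2\phi$ measurement was proposed. The other is the $T$-odd Boer-Mulders function $h_1^\perp$~\cite{bm}. Its matching onto gluons was also considered in Ref.~\cite{kms1}, at order $\alpha_s$, where it vanishes. We obtain its first nonzero term by the gauge link mechanism of Refs.~\cite{bhs}.

Consider a gluon of positive helicity that splits into $Q\bar Q$, with quark momentum fraction $\xi$ and transverse momentum $\vec p$. Let $p_R=p_x+ip_y$. The vertex $\bar u\sla\epsilon\,v$ with light-front spinors~\cite{lb} gives one quark spinor for each antiquark helicity,
\begin{equation}
\psi_1=\frac{(\xi p_R,\ 0)}{p^2+m^2},\qquad\psi_2=\frac{(m,\ -(1-\xi)p_R)}{p^2+m^2}.
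\end{equation}
The quark density is $\frac{\alpha_sT_F}{2\pi^2}(|\psi_1|^2+|\psi_2|^2)$. No intermediate state can go on shell here, so the phase now comes only from the eikonal pole. This pole couples the link to the partons present at the light-front time of the operator. An attachment to the incoming gluon vanishes, because both poles in the minus component of the loop momentum lie on the same side of the contour. An attachment to the active quark gives a common phase. The attachment to the antiquark gives, for the SIDIS link~\cite{bhs},
\[
\psi(\vec p)\to\psi(\vec p)-\frac{i\alpha_s}{2\pi}\,T_Q\!\cdot T_{\bar Q}\int d^2q\,\frac{\psi(\vec q)}{(\vec p-\vec q)^2}.
\]
The pair is a color octet, so $T_Q\cdot T_{\bar Q}=\frac12C_A-C_F=1/(2N_c)$ and the interaction is repulsive. The upper and lower components of $\psi_2$ acquire phases $\delta_0$ and $\delta_1$, whose difference is finite:
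\[
\delta_0-\delta_1=-\frac{\alpha_s}{4\pi N_c}\frac{p^2+m^2}{p^2}\int\frac{d^2q}{q^2+m^2}\frac{\vec p\cdot(\vec p-\vec q)}{(\vec p-\vec q)^2}
=-\frac{\alpha_s}{4N_c}\frac{p^2+m^2}{p^2}\ln\left(1+\frac{p^2}{m^2}\right).
\]
Here we used that the last factor of the integrand averages to $\vartheta(p-q)$.

For $\vec p$ along $\hat x$ we then have
\[
\psi_2^\dagger(\sigma_x,\sigma_y)\psi_2=\frac{2m(1-\xi)p}{(p^2+m^2)^2}\,(-1,\ \delta_0-\delta_1).
\]
Reversing the gluon helicity reverses the first component only. In the conventions of Refs.~\cite{trento,sidis} the two polarized densities are $ph_{1L}^\perp/M$ and $-ph_1^\perp/M$, where $M$ is the nucleon mass. All other channels are tree level at this order and give no $T$-odd term. Convolution with the collinear gluon distributions gives
\begin{align}
\frac pMh_1^{\perp Q}(x,p)&=\frac{\alpha_s^2T_F}{4\pi^2N_c}\,\frac{m\ln(1+p^2/m^2)}{p\,(p^2+m^2)}\;g_U(x),\label{bm}\\
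\frac pMh_{1L}^{\perp Q}(x,p)&=-\frac{\alpha_sT_F}{\pi^2}\,\frac{mp}{(p^2+m^2)^2}\;g_L(x).\label{wg}
\end{align}
Here $g_U(x)=\int_x^1\frac{d\xi}\xi(1-\xi)f_1^g(x/\xi)$, and $g_L$ is the same integral of the gluon helicity distribution. Equation~(\ref{wg}) rederives the function of Ref.~\cite{kms1} in our conventions. Equation~(\ref{bm}) is positive, opposite in sign to the result for an attractive color singlet pair.

The SIDIS cross section contains the terms
\[
F_{UU}+\frac{2(1-y)}{1+(1-y)^2}\left[\cos2\phi_h\,F_{UU}^{\cos2\phi}+S_L\sin2\phi_h\,F_{UL}^{\sin2\phi}\right].
\]
When $m$ and $P_{h\perp}/z$ are small compared with the photon virtuality, both modulated structure functions have the form~\cite{sidis}
\[
xe_Q^2\int d^2p\,d^2P_T\;\delta^2(z\vec p+\vec P_T-\vec P_{h\perp})\cos(\phi_p+\phi_P-2\phi_h)\,\frac{p\,h^\perp}M\,\frac{P_TH_1^\perp}{zM_H},
\]
with $h^\perp=h_1^\perp$ and $h^\perp=h_{1L}^\perp$, respectively. We integrate over $\vec P_{h\perp}$ with unit weight. With $\phi=\phi_P-\phi_p$, the cosine is the real part of
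\[
e^{-i\phi}\,\frac{zp+P_Te^{i\phi}}{zp+P_Te^{-i\phi}}.
\]
A geometric series shows that its average over $\phi$ is $\min(zp,P_T)/\max(zp,P_T)$, which is positive. The $p$ integrals can then be done by splitting them at $p=P_T/z$. With $\kappa=P_T/(zm)$,
\begin{align}
\int d^2P_{h\perp}F_{UL}^{\sin2\phi}&=-xe_Q^2\chi_H\,\frac{\alpha_sT_F}\pi\,g_L(x)\int d^2P_T\,\frac{\ln(1+\kappa^2)}\kappa\,h(z,P_T),\label{ul}\\
\int d^2P_{h\perp}F_{UU}^{\cos2\phi}&=xe_Q^2\chi_H\,\frac{\alpha_s^2T_F}{2\pi N_c}\,g_U(x)\int d^2P_T\,K(\kappa)\,h(z,P_T),\label{uu}
\end{align}
where
\[
K(\kappa)=\frac{\ln^2(1+\kappa^2)}{4\kappa}+\frac\kappa2\left[\frac{\pi^2}6-{\rm Li}_2\!\left(\frac{\kappa^2}{1+\kappa^2}\right)\right]>0 .
\]
Both integrals converge, and $\chi_H$ cancels in the ratio to $F_{UU}$. By Eq.~(\ref{sign}), the single spin term (\ref{ul}) has the sign of $g_L(x)$, and the double $T$-odd term (\ref{uu}) is negative. They are of order $\alpha_s^3$ and $\alpha_s^4$, and the second is also color suppressed. Hard radiation produces the same harmonics at lower order in $\alpha_s$, suppressed by powers of the transverse momentum over the photon virtuality. It must be added in a comparison with data, and can easily dominate the $\cos2\phi$ term.

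\subsubsection*{Conclusion}

For heavy quarks, the rescattering mechanism for the Collins effect can be carried through in QCD itself. The quark mass flips chirality and Compton scattering supplies the phase. The outcome is a gauge invariant, leading power Collins function in closed form, which is negative for heavy hadrons and positive for prompt pions. Together with the Boer-Mulders function (\ref{bm}), it determines a single spin asymmetry and the double $T$-odd $\cos2\phi$ asymmetry with no unknown $T$-odd input. It also supplies a calculated analyzing power for heavy quark spin correlation studies such as Ref.~\cite{fgh}.

The results are the first nonvanishing terms in $\alpha_s$, at a scale of order $m$, and they need the usual evolution when the hard scale is much larger. Corrections of order $\LQ/m$ may be substantial for charm. For $P_T/z\lesssim\LQ$ the nonperturbative functions of Refs.~\cite{kms1,klms} take over. The Collins function of $u$ and $d$ quarks, which Ref.~\cite{ggo} modeled, remains nonperturbative and is not determined here.

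\end{document}
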